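\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ie}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short existence proof for conformal Killing graphs with
prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and de Lira on conformal
Killing graphs with prescribed mean curvature $H$. The proof applies to
every Lipschitz $H$, and an example shows that the theorem is false if $H$
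is only H\"older continuous.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the solution, due to Dajczer and
de Lira \cite{DL}, of the Dirichlet problem for graphs of prescribed mean
curvature along a conformal Killing field. We work in the conformal metric
for which the field is Killing and apply the maximum principle on the graph
itself. One barrier, linear in the distance to the boundary, then controls
both the height and the boundary gradient, and the Jacobi equation controls
the gradient inside.

We begin with the setting of \cite{DL}. Let $Y$ be a nowhere vanishing
conformal Killing field on $(\bar M^{n+1},\bar g)$ with integrable orthogonal
distribution, and fix a leaf $M^n$. The flow
$\Phi\colon\Ie\times M\to\bar M$ of $Y$ is defined for
$t\in\Ie=(-\infty,t_*)$, where $0<t_*\le\infty$, and satisfies
$\Phi_t^*\bar g=\lambda^2(t)\bar g$ with $\lambda$ smooth and positive and
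$\lambda(0)=1$.

Let $\Omega\subset M$ be a bounded (that is, relatively compact) domain with
boundary $\Gamma\neq\emptyset$. The \emph{conformal Killing graph} of
$z\colon\bar\Omega\to\Ie$ and the \emph{Killing cylinder} over $\Gamma$ are
$$
\Sigma=\{\Phi(z(u),u):u\in\bar\Omega\}\quad\mbox{and}\quad
K=\Phi(\Ie\times\Gamma).
$$
We orient $\Sigma$ by the normal that makes an acute angle with $Y$, and we
write $H_K$ for the inward mean curvature of $K$. Let $\Omega_0$ be the
largest open subset of $\Omega$ whose points have only one minimizing
geodesic to $\Gamma$. On $\Omega_0$ put
$\Ric^{rad}_{\bar M}=\Ric_{\bar M}(\eta,\eta)$, where $\eta$ is the unit
tangent of that geodesic.

\begin{theorem}\label{main}
Let $\Omega\subset M^n$ be a bounded domain of class $C^{2,\alpha}$,
$0<\alpha<1$, and suppose that
$$
\Ric^{rad}_{\bar M}\ge-n\inf_\Gamma H_K^2,\qquad \lambda_t\ge0,\qquad
(\lambda_t/\lambda)_t\ge0 .
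$$
Let $H$ be a Lipschitz function on $\bar\Omega$ with
$0\le H<\inf_\Gamma H_K$, and let $\phi\in C^{2,\alpha}(\Gamma)$ with
$\phi\le0$. Then exactly one $z\in C^{2,\alpha}(\bar\Omega)$ with
$z|_\Gamma=\phi$ has a conformal Killing graph of mean curvature $H$.
\end{theorem}

This is Theorem 1 of \cite{DL} with one correction. The statement printed
there asks only that $H\in C^\alpha$, although the interior gradient estimate
in its proof (\cite[Section 8]{DL}) uses a bound for $\nabla H$. Thus
Theorem \ref{main} contains every case which that proof reaches. The
correction is necessary, since the printed statement is false for every
$\alpha$.

\begin{proposition}\label{example}
Let $\bar M=\R^3$, let $Y$ be a constant unit field and let $0<\alpha<1$.
There are a disc $\Omega\subset\R^2$, a function $H\in C^\alpha(\bar\Omega)$
with $0<H<\inf_\Gamma H_K$ and a smooth $\phi\le0$ such that no
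$z\in C^2(\Omega)\cap C^0(\bar\Omega)$ with $z|_\Gamma=\phi$ has a graph of
mean curvature $H$.
\end{proposition}

The proof in \cite{DL} follows the scheme used for Killing fields in
\cite{DHL}, and more recently in \cite{Al}. It requires a Riccati inequality
for the cylinders parallel to $K$, the regularity of the distance function on
$\Omega_0$, an exponential barrier for the height, a separate argument at the
cut locus, a logarithmic barrier at the boundary, and a long third order
computation in coordinates. Here the first five steps are replaced by
Lemma \ref{support} and Proposition \ref{C0}, and the last by
Proposition \ref{C1}. No result of those papers is used.

The tools themselves are known. The conformal change of metric appears in the
last remark of \cite{DL}, and Gao and Zhou \cite{GZ} use it for minimal
graphs in cones. Linear barriers \emph{near the boundary} go back to Serrin
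\cite{Se}; see also \cite[Section 2]{Ei}. Our observation is that such a
barrier works on all of $\Omega$, so that no previous height estimate is
needed. To show this we prove a case of the Laplacian comparison theorem
(cf.\ Kasue \cite{Ka}) in terms of Calabi's support functions \cite{Ca}. The
interior estimate is the global form of the Korevaar--Simon argument
\cite{Ko}, in the intrinsic version used for Riemannian products by Spruck
\cite{Sp} and Eichmair \cite{Ei}. See also \cite[Appendix A]{Zh}, and
\cite{DLR} for Killing graphs.

\section{Preliminaries}

Put $\rho=\lambda_t/\lambda$ and $h=\inf_\Gamma H_K>0$, and let
$\gamma=1/\bar g(Y,Y)$ on $M$. After pulling back by $\Phi$ we have
$Y=\partial_t$ and
$$
\bar g=\lambda^2(t)\,g,\qquad g=\gamma^{-1}(u)\,\dd t^2+\dd\sigma^2,
$$
where $\dd\sigma^2$ is the metric of $M$. \emph{From now on we work in
$(\R\times M,g)$.} Its inner product, connection, curvature tensor and Ricci
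tensor are denoted by $\<\,,\>$, $D$, $R$ and $\Ric$. Translations in $t$ are
isometries, the slices $\{t\}\times M$ are totally geodesic, and
$Dt=\gamma Y$.

We need two standard formulas for a conformal change. Let $f=\log\lambda$, so
that $Df=\rho\gamma Y$. If a hypersurface has $g$-unit normal $N$, then
$\cH=-\dv_g N$ is $n$ times its mean curvature for $g$. It is related to the
mean curvature $\bar H$ for $\bar g$ by
\begin{equation}\label{confH}
\cH=n\lambda\bar H+nN(f)=n\lambda\bar H+n\rho\gamma\<N,Y\>.
\end{equation}
Since $Y$ is tangent to $K$ and $\lambda(0)=1$, the cylinder, which we now
take to be $K=\R\times\Gamma$, has $\cH\ge nh$ at $t=0$ and hence everywhere.

The second formula is
$$
\Ric_{\bar M}=\Ric-(n-1)(D^2f-\dd f\otimes\dd f)
-\big(\tr D^2f+(n-1)|Df|^2\big)g .
$$
Here $\tr D^2f=\gamma\rho_t$ and $|Df|^2=\gamma\rho^2$, and $f$ is constant on
the totally geodesic slice $M$. Therefore, on $\Omega_0$,
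\begin{equation}\label{ricci}
\Ric(\eta,\eta)=\Ric^{rad}_{\bar M}+\gamma\big(\rho_t+(n-1)\rho^2\big)
\ge-nh^2 .
\end{equation}

Fix $H_0$ with $\max H\le H_0<h$. The letter $C$ stands for constants that
depend only on the ambient space, $\Omega$, $\alpha$, $\phi$, $H_0$ and a
bound for the Lipschitz constant of $H$.

\section{Killing cylinders}

The distance to $K$ is $d(t,u)=\mathrm{dist}(u,\Gamma)$. It need not be
smooth, but at every point it is touched from above by a function with
controlled second derivatives.

\begin{lemma}\label{support}
Near any $p\in\R\times\Omega$ there is a $C^2$ function $\delta\ge d$ with
$\delta(p)=d(p)$ such that $\eta=D\delta(p)$ is a unit vector orthogonal to
$Y$ and, at $p$,
$$
|D^2\delta|\le C,\qquad \tr_{\eta^\perp}D^2\delta\le-nh .
$$
\end{lemma}

\begin{proof}
Let $c\colon[0,\ell]\to\R\times\bar\Omega$ be a unit speed minimizing geodesic
from $K$ to $p$, and let $\eta=c'(\ell)$. This geodesic lies in a slice and
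leaves $K$ orthogonally. For $0<s<\ell$ the point $c(s)$ lies over
$\Omega_0$. Indeed, as $c$ minimizes beyond $s$, that point is not focal and
has no other minimizing geodesic to $K$. The minimizing geodesics to nearby
points are then close to $c$, and hence unique by the inverse function
theorem. So (\ref{ricci}) gives $\Ric(c',c')\ge-nh^2$.

Near $c(0)$ the cylinder consists of the points
$\exp_{c(0)}(\xi+q(\xi)c'(0))$ with $\xi\perp c'(0)$. Here $q$ is $C^2$ and
$q(\xi)=\frac12B(\xi,\xi)+o(|\xi|^2)$, where $B$ is the second fundamental
form of $K$, so that $\tr B\ge nh$. For small $v\perp\eta$ and $r\in\R$, let
$v_s$ be the parallel transport of $v$ to $c(s)$, and set
$$
V(s)=e^{h(\ell-s)}v_s+\frac{sr+(\ell-s)\,q(e^{h\ell}v_0)}{\ell}\,c'(s).
$$
The curve $s\mapsto\exp_{c(s)}V(s)$ joins $K$ to $\exp_p(v+r\eta)$. Define
$\delta$ at the latter point to be the length of this curve. Then $\delta$ is
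$C^2$, $\delta\ge d$ and $\delta(p)=\ell$. By the first and second variation
formulas for length,
$$
\delta(\exp_p(v+r\eta))=\ell+r+\tfrac12Q(v)+o(|v|^2+r^2),
$$
where
$$
Q(v)=\int_0^\ell e^{2h(\ell-s)}\big(h^2|v|^2-\<R(v_s,c')c',v_s\>\big)\,\dd s
-e^{2h\ell}B(v_0,v_0).
$$
Thus $D\delta(p)=\eta$. Also $|D^2\delta(p)|\le C$, because $\ell$, $R$ and
$B$ are bounded independently of $p$. Finally,
\[
\tr Q\le2nh^2\int_0^\ell e^{2h(\ell-s)}\,\dd s-nh\,e^{2h\ell}=-nh .\qedhere
\]
\end{proof}

\section{Conformal Killing graphs}

Let $\nabla$ and $\dv$ denote the gradient and divergence of $M$. The unit
normal of the graph $\Sigma$ of $z$ and its angle function are
$$
N=\frac{\gamma Y-\nabla z}{W},\qquad \Theta=\<N,Y\>=\frac1W,
\qquad\mbox{where}\quad W=W_z=\sqrt{\gamma+|\nabla z|^2}.
$$
Hence $\cH=\sqrt\gamma\,\dv\big(\nabla z/(\sqrt\gamma\,W)\big)=W^{-1}L_zz$,
where $L_z$ is the linear elliptic operator
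$$
L_zw=\Big(\sigma^{ij}-\frac{z^iz^j}{W^2}\Big)w_{i;j}
-\frac12\Big(\frac1\gamma+\frac1{W^2}\Big)\<\nabla\gamma,\nabla w\>.
$$
By (\ref{confH}), the problem in Theorem \ref{main} is the case $\tau=1$ of
\begin{equation}\label{dirichlet}
L_zz=\tau n\big(\lambda(z)HW_z+\rho(z)\gamma\big),\qquad z|_\Gamma=\tau\phi,
\qquad 0\le\tau\le1 .
\end{equation}
On the graph this equation reads
\begin{equation}\label{ab}
\cH=a+b\,\Theta,\qquad a=\tau n\lambda(t)H(u),\quad b=\tau n\rho(t)\gamma(u).
\end{equation}
Since $\lambda$ and $\rho$ are nonnegative and nondecreasing, for $t\le0$ we
have
\begin{equation}\label{bounds}
0\le a\le nH_0,\qquad 0\le b\le C,\qquad Y(a)\ge0,\qquad Y(b)\ge0 .
\end{equation}
As $\Theta\le\gamma^{-1/2}$, it follows that $|\cH|\le C$ for any solution
$z\le0$.

Let $\nabla^\Sigma$, $\Delta$ and $A$ be the gradient, the Laplacian and the
second fundamental form of $\Sigma$. For a function $w$ on the ambient space,
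\begin{equation}\label{laplace}
\Delta w=\tr_{N^\perp}D^2w+\cH\,N(w).
\end{equation}
If $\Sigma$ is smooth, we also have the Jacobi equation
\begin{equation}\label{jacobi}
\Delta\Theta+\big(|A|^2+\Ric(N,N)\big)\Theta+Y^\top(\cH)=0,
\qquad Y^\top=Y-\Theta N .
\end{equation}
Indeed, the left side is the first variation of $\cH$ under the flow of
$Y=\Theta N+Y^\top$, and that flow consists of isometries of $g$.

\section{The proof of Theorem \ref{main}}

Besides Hopf's maximum principle and interior regularity, we use three
standard results from \cite{GT}. The first two carry over to $\bar\Omega$ by
means of finitely many charts.
\begin{itemize}
\item[(a)] (Schauder; Theorems 6.6 and 6.14.) Let $0<\beta\le\alpha$, and let
$L$ be a uniformly elliptic linear operator with $C^\beta(\bar\Omega)$
coefficients and no term of order zero. For $\psi\in C^\beta(\bar\Omega)$ the
problem $Lw=\psi$, $w|_\Gamma=\phi$ has a unique solution in
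$C^{2,\beta}(\bar\Omega)$. Its norm is bounded in terms of the ellipticity
constant and the norms of the coefficients and data.
\item[(b)] (Ladyzhenskaya--Ural'tseva; Theorem 13.7.) Let
$z\in C^2(\bar\Omega)$ solve an elliptic equation
$a^{ij}(u,\nabla z)z_{i;j}=\psi$ with fixed $C^1$ functions $a^{ij}$. Bounds
for $|z|_{C^1}$, $\sup|\psi|$ and the $C^2$ norm of the boundary data give a
bound for $|z|_{C^{1,\beta}}$, with $\beta>0$ depending on those bounds.
\item[(c)] (Leray--Schauder; Theorem 11.3.) A continuous compact map $T$ of a
Banach space into itself has a fixed point if the solutions of $z=\tau Tz$,
$0\le\tau\le1$, form a bounded set.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $H$ is smooth. For $v\in C^{1,\alpha}(\bar\Omega)$ put
$v_-=\min(v,0)$, and let $Tv=w$ be the solution of
$$
L_vw=n\big(\lambda(v_-)HW_v+\rho(v_-)\gamma\big),\qquad w|_\Gamma=\phi .
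$$
By (a), $T$ takes bounded sets of $C^{1,\alpha}(\bar\Omega)$ to bounded sets
of $C^{2,\alpha}(\bar\Omega)$. Hence it is compact and, by the uniqueness in
(a), continuous. Since $L_vw\ge0$ and $\phi\le0$, we have $Tv\le0$.

Consequently, if $z=\tau Tz$ then $z$ is a nonpositive solution of
(\ref{dirichlet}), and it is smooth in $\Omega$. Propositions \ref{C0} and
\ref{C1} below give $|z|_{C^1}\le C$. Applying (b), and then (a) with the
exponents $\min(\alpha,\beta)$ and $\alpha$ in turn, we get
$|z|_{C^{2,\alpha}}\le C$. Now (c) provides a solution for $\tau=1$.

If $H$ is Lipschitz, approximate it uniformly by smooth functions $H_j$ with
$0\le H_j\le H_0$ and uniformly bounded gradients. The corresponding solutions
are bounded in $C^{2,\alpha}(\bar\Omega)$, so a subsequence converges in $C^2$
to a solution $z\in C^{2,\alpha}(\bar\Omega)$ for $H$.

Finally, $\lambda(t)H$ and $\rho(t)$ are nondecreasing in $t\in\Ie$. By the
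mean value theorem, the difference $w=z_1-z_2$ of two solutions satisfies
$L_{z_1}w+\<X,\nabla w\>-\mu w=0$ with $X$ and $\mu\ge0$ bounded. Since
$w|_\Gamma=0$, the maximum principle gives $w=0$.
\end{proof}

\begin{remark}
The Ricci hypothesis is used only through the inequality
$\Ric(\eta,\eta)\ge-nh^2$. If $Y$ is closed, then $\gamma$ is constant, $g$ is
a product metric, and this inequality becomes
$n\Ric_M^{rad}\ge-(n-1)^2\inf_\Gamma H_\Gamma^2$, where $H_\Gamma$ is the mean
curvature of $\Gamma$ in $M$. So we also obtain Corollary 3 of \cite{DL} for
Lipschitz $H$. We do not treat Corollary 2 of \cite{DL}, which allows
$\max H=h$ for Killing fields.
\end{remark}

\section{Height and boundary gradient estimates}

In this section we obtain both estimates from one inequality. Extend $\phi$ to
a function in $C^2(\bar\Omega)$.

\begin{proposition}\label{C0}
Every solution $z\le0$ of (\ref{dirichlet}) in $C^2(\bar\Omega)$ satisfies
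$$
|z-\tau\phi|\le Cd\quad\mbox{on }\bar\Omega .
$$
In particular, $\sup_\Omega|z|+\sup_\Gamma|\nabla z|\le C$.
\end{proposition}

\begin{proof}
Let $w=\pm(t-\tau\phi(u))$, with either sign. Both $Dw$ and $D^2w$ are
invariant under translation in $t$, and hence bounded. By (\ref{laplace}),
$|\Delta w|\le C$.

Let $\epsilon>0$, and suppose that the minimum of $d-\epsilon w$ on $\Sigma$
is negative. This function vanishes on $\partial\Sigma$, so the minimum is
attained at an interior point $p$. With $\delta$ and $\eta$ as in
Lemma \ref{support}, the restriction of $\delta-\epsilon w$ to $\Sigma$ also
has a local minimum at $p$. Thus the component of $\eta$ tangent to $\Sigma$
is $\epsilon\nabla^\Sigma w$, and so $N(p)$ is within $C\epsilon$ of $\eta$ or
of $-\eta$. By the lemma, at $p$,
$$
\Theta\le C\epsilon\quad\mbox{and}\quad
\tr_{N^\perp}D^2\delta\le-nh+C\epsilon .
$$
By (\ref{ab}) and (\ref{bounds}), the first inequality gives
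$|\cH|\le nH_0+C\epsilon$. Now (\ref{laplace}) yields
$$
0\le\Delta(\delta-\epsilon w)(p)\le-n(h-H_0)+C\epsilon ,
$$
with $C$ independent of $\epsilon$. This is false for
$\epsilon=n(h-H_0)/(2C)$. For that $\epsilon$ we therefore have
$\epsilon w\le d$ on $\Sigma$.
\end{proof}

\section{Interior gradient estimates}

In this section we carry the gradient bound from $\Gamma$ to $\Omega$.

\begin{proposition}\label{C1}
If $H$ is smooth, every solution $z\le0$ of (\ref{dirichlet}) in
$C^2(\bar\Omega)\cap C^\infty(\Omega)$ satisfies $\sup_\Omega|\nabla z|\le C$.
\end{proposition}

\begin{proof}
By Proposition \ref{C0} the graph lies in a fixed compact set, on which
$|Da|+|Db|\le C$. By (\ref{bounds}),
$Y^\top(a)=Y(a)-\Theta N(a)\ge-C\Theta$, and the same holds for $b$. Hence
(\ref{jacobi}) and (\ref{ab}) give
$$
\Delta\Theta\le C\Theta-Y^\top(a)-\Theta\,Y^\top(b)-b\,Y^\top(\Theta)
\le C\big(\Theta+|\nabla^\Sigma\Theta|\big).
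$$
Moreover, $|\Delta t|\le C$ by (\ref{laplace}), and
$|\nabla^\Sigma t|^2=\gamma(1-\gamma/W^2)$ because $Dt=\gamma Y$.

Let $k>0$, and let $p\in\Sigma$ be a maximum point of $We^{kt}$, that is, a
minimum point of $\log\Theta-kt$. If $p$ is interior, then
$\nabla^\Sigma\Theta=k\Theta\nabla^\Sigma t$ at $p$, and there
$$
0\le\Delta(\log\Theta-kt)
=\frac{\Delta\Theta}{\Theta}-k^2|\nabla^\Sigma t|^2-k\Delta t
\le C(1+k)-k^2\gamma\Big(1-\frac{\gamma}{W^2}\Big).
$$
The constant is independent of $k$, so we may fix $k$ with
$C(1+k)\le\frac12k^2\min_{\bar\Omega}\gamma$. Then $W^2\le2\gamma$ at $p$. If
instead $p\in\partial\Sigma$, then $W(p)\le C$ by Proposition \ref{C0}. In
both cases $W\le W(p)\,e^{k\sup|z|}\le C$ on $\Sigma$.
\end{proof}

\section{Proof of Proposition \ref{example}}

This section is independent of the proof of Theorem \ref{main}. We construct a
smooth surface that is a graph but has one vertical tangent plane.

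\begin{proof}[Proof of Proposition \ref{example}]
Use coordinates $(t,x,y)$ with $Y=\partial_t$. Choose an integer $m\ge2$ with
$\beta=1-1/m\ge\alpha$, and consider the surface
$$
x=F(t,y)=\frac{t^{2m+1}}{2m+1}+t\,y^{2m}-y^2 .
$$
Since $F_t=t^{2m}+y^{2m}$, it is the graph of a continuous function
$t=\zeta(x,y)$ that is smooth away from the origin, and
$\zeta(x,0)=((2m+1)x)^{1/(2m+1)}$. Its mean curvature in the direction of the
normal $(F_t,-1,F_y)$ is the smooth function
$$
G(t,y)=-\frac12\dv\frac{\nabla F}{\sqrt{1+|\nabla F|^2}},\qquad G(0,0)=1,
$$
where the derivatives are taken in $(t,y)$. Put $H(x,y)=G(\zeta(x,y),y)$.

We claim that $H$ is of class $C^\beta$ near the origin. For $|t|,|y|\le1$,
$$
|G_t|\le C\big(|\nabla F_t|+|\nabla^2F_t|\big)
\le C\max(|t|,|y|)^{2m-2}\le CF_t^\beta ,
$$
with constants that now depend only on $m$. Integration in $t$ and H\"older's
inequality give
$$
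|G(t_1,y)-G(t_2,y)|\le C|F(t_1,y)-F(t_2,y)|^\beta .
$$
Let $t_i=\zeta(x_i,y_i)$, so that $x_i=F(t_i,y_i)$. As $F$ and $G$ are
Lipschitz in $y$, we obtain
$$
|H(x_1,y_1)-H(x_2,y_2)|\le C\big(|x_1-x_2|+|y_1-y_2|\big)^\beta+C|y_1-y_2|,
$$
which proves the claim.

Let $\Omega$ be a disc about the origin with radius $r<1/4$ so small that
$H\in C^\beta(\bar\Omega)$, $0<H<2$ and $|\zeta|\le1$ on $\bar\Omega$. Then
$H_K=1/(2r)>H$, and $\phi=\zeta|_\Gamma-1$ is smooth and nonpositive.

Suppose that $z\in C^2(\Omega)\cap C^0(\bar\Omega)$ is a solution for these
data, and let $w=\zeta-1-z$, which vanishes on $\Gamma$. Since $z$ is
differentiable at the origin, $w(x,0)-w(0,0)$ has the sign of $x$ for small
$x\neq0$. So $w$ is not constant and has no extremum at the origin. It must
therefore attain a nonzero maximum or minimum in the connected set
$\Omega\setminus\{0\}$. On that set $\zeta-1$ and $z$ solve the same mean
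curvature equation, so $w$ satisfies a locally uniformly elliptic linear
equation with no term of order zero. By the strong maximum principle $w$ is
constant, a contradiction.
\end{proof}

\end{document}
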